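# Stochastic Efficiency of the Effusion Engine beyond Large Deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The efficiency distribution of an effusion engine is determined beyond exponential order, arbitrarily far from equilibrium. Relative to an equilibrium experiment with the same filter, Carnot efficiency is the least likely value at every finite time. The dip around it has the same long-time shape in all finite Markov engines with incommensurate cycle entropies, while commensurate ones put an atom at its centre. For effusion we obtain the density with a vanishing relative error and locate its extrema. The bimodality that Polettini et al., Phys. Rev. Lett. 114, 050601 (2015), suggested to be universal is proved for Poisson engines with continuous work. It fails for effusion, whose density develops a comb with a number of peaks of order $\sqrt t$.

---

A small hole between two ideal gases lets particles through one by one. This process, effusion, can convert heat into chemical work. Let the gases have temperatures $T_h>T_c$ and chemical potentials $\mu_h<\mu_c$, and set $k_B=1$. A net transfer of $n$ particles and of an energy $\mathcal E$ from hot to cold delivers the work $w=n\Delta\mu$, with $\Delta\mu=\mu_c-\mu_h$, and costs the heat $q=\mathcal E-n\mu_h$. The efficiency and the entropy production of a run with outcome $X=(w,q)\neq0$ are

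$$\eta=\frac wq,\qquad s(X)=\frac{\eta_Cq-w}{T_c},\qquad \eta_C=1-\frac{T_c}{T_h}.\tag{1}$$

For long runs the efficiency concentrates on its macroscopic value $\bar\eta$. Other values become rare as $P_t(\eta)\sim e^{-tJ(\eta)}$, where

$$J(\eta)=\min_{\dot q}I(\eta\dot q,\dot q)\tag{2}$$

and $I$ is the large deviation function of $X/t$. Verley et al. showed that $J$ is maximal at Carnot efficiency [1,2], and Manikandan et al. clarified the conditions for this [3]. Proesmans, Cleuren and Van den Broeck evaluated $J$ for effusion and simulated $P_t(\eta)$ [4], see also [5].

Much less is known beyond exponential order. Polettini, Verley and Esposito solved the case of Gaussian fluxes [6]. They found a distribution that becomes bimodal and suggested that this might be universal. For non-Gaussian engines there is an approximation without error estimate, due to Gingrich et al. [7], as well as Gaussian and exponential-order treatments [8] and an extrapolation ansatz [4,5]. Recent bounds concern the mean of a differently defined efficiency [9]. In this letter we derive an exact finite-time form of the unlikeliness of Carnot efficiency, the limiting shape of the dip around it, and the density for effusion together with its extrema. Proofs are given in the Supplemental Notes.

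Particles of energy $E$ leave the hot and the cold gas independently, with rate densities [4,10]

$$k(E)=\tau(E)Ee^{-(E-\mu_h)/T_h},\qquad l(E)=\tau(E)Ee^{-(E-\mu_c)/T_c}.\tag{3}$$

Here $\tau$ is proportional to the transmission of the filter, and is constant for plain effusion. The total rates are denoted by $K$ and $L$. Consider a reference experiment with the same filter, in which both gases have temperature $T_0$ and chemical potential $\mu_0$:

$$\frac2{T_0}=\frac1{T_h}+\frac1{T_c},\qquad \frac{2\mu_0}{T_0}=\frac{\mu_h}{T_h}+\frac{\mu_c}{T_c}.\tag{4}$$

One records $n$ and $\mathcal E$ and converts them into $w$, $q$ and $\eta$ with the formulas of the engine. Let $P^0_t$ be the resulting distribution. For every filter and every $t>0$,

$$\frac{P_t(\eta)}{P^0_t(\eta)}=e^{-tJ_C}\Big\langle\cosh\frac s2\,\Big|\,\eta\Big\rangle_0\ \ge\ e^{-tJ_C},\tag{5}$$

with equality if and only if $\eta=\eta_C$. This holds for densities and atoms alike, wherever $P_t^0>0$. The constant is

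$$J_C=J(\eta_C)=\int\big(\sqrt k-\sqrt l\,\big)^2dE.\tag{6}$$

A density on the whole line has no least likely value in the absolute sense [7]. Relative to equilibrium, however, Carnot efficiency is exactly the least likely one at all times.

This is not special to effusion. By a *Markov engine* we mean a finite connected network of states $j$, with energies $U_j$ and constant rates. Each transition $\gamma:j\to j'$ (loops are allowed) has a reverse $\bar\gamma$, carries $X_\gamma=-X_{\bar\gamma}$, and obeys

$$\ln(k_\gamma/k_{\bar\gamma})=s(X_\gamma)+(U_j-U_{j'})/T_c.\tag{7}$$

We exclude strong coupling by requiring that the values of $X$ on cycles span the plane. The engine with two sharp filters of [4] is an example with a single state. Equation (5) holds for the *closed* runs of any Markov engine, those that end in their initial state. The reference is then the reversible dynamics known to describe zero entropy production at long times [11,12].

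To describe $P_t$ itself, let $\dot q(\eta)$ be the minimizer in (2), and let $\Sigma(\eta)$ be the inverse Hessian of $I$ at that point. Define

$$V(\eta)=\Sigma_{ww}-2\eta\Sigma_{wq}+\eta^2\Sigma_{qq},\qquad A(\eta)=\frac{|\dot q(\eta)|}{\pi\sqrt{2V(\eta)[J_C-J(\eta)]}}.\tag{8}$$

The matrix $\Sigma^0=\Sigma(\eta_C)$ is the covariance of $X$ per unit time in the reference experiment, and

$$A(\eta_C)=\frac{\sqrt{\det\Sigma^0}}{\pi V(\eta_C)},\qquad J''(\eta_C)=-\frac{\det\Sigma^0}{4T_c^2V(\eta_C)}.\tag{9}$$

Suppose that the cycle entropies of a Markov engine are incommensurate, meaning that they are not all integer multiples of one number. Then, for any initial distribution and any bounded interval $B$,

$$\lim_{t\to\infty}\sqrt t\,e^{tJ_C}\,\mathrm{Prob}\big[\sqrt t(\eta-\eta_C)\in B\big]=C_0A(\eta_C)\int_B\Phi\big(\tfrac12|J''(\eta_C)|u^2\big)du,\tag{10}$$

$$\Phi(y)=1+\sqrt{\pi y}\,e^y\,\mathrm{erf}\sqrt y=1+2y+O(y^2).\tag{11}$$

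All runs are included here. The constant $C_0$ is given in (S5) and equals 1 for sharp filters. The function $\Phi$ is the one found for Gaussian fluxes [6], which thus fixes the shape of the dip at any distance from equilibrium.

The arithmetic condition cannot be dropped. If the cycle entropies generate the lattice $a\mathbb Z$, the limit for closed runs has an atom at $u=0$, of weight $C_0aT_c/\sqrt{2\pi V(\eta_C)}$. The density around this atom vanishes faster than any power of $u$. The two-filter parameters of Fig. 2a in [4] are of this type, since the first filter produces no entropy.

We next allow a continuous range of energies. Let $\tau\not\equiv0$ have bounded variation, with either bounded support or a positive limit at infinity. This includes windows of finite width, thresholds and plain effusion. For comparison we also consider *Poisson engines with continuous work*. Their independent events have intensity $e^{s(X)/2}\nu(dX)$, where $\nu$ is even and obeys the regularity condition (S6). A compactly supported density of bounded variation in the plane suffices.

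From here on, runs with fewer than seven events are left out. They are exponentially rarer than $e^{-tJ_C}$, but would imprint the jumps and kinks of $\tau$ on the density. We find

$$P_t(\eta)=A(\eta)\,e^{-tJ_C}\,\Phi\big(t[J_C-J(\eta)]\big)\,\Theta(x,v)\,[1+\varepsilon_t(\eta)].\tag{12}$$

For continuous work, $\Theta=1$ and $\varepsilon_t=O(1/t)$ uniformly on the real line. For effusion,

$$\Theta(x,v)=\sum_{n\in\mathbb Z}\frac{e^{-(n-x)^2/2v}}{\sqrt{2\pi v}},\qquad x=\frac{t\eta\dot q(\eta)}{\Delta\mu},\qquad v=\frac{t\eta^2\det\Sigma(\eta)}{\Delta\mu^2V(\eta)}.\tag{13}$$

For any $\delta>0$, the error is then $O(1/t)$ uniformly in $|\eta|\ge\delta$, and $O(t^{-1/2})$ uniformly in $|\eta|\ge\delta/\sqrt t$. For effusion these bounds also hold if no runs are left out.

With $\Theta=1$, Eq. (12) is the saddlepoint formula of Broda and Kan for a ratio of jointly continuous sample means [13], which extends that of Daniels [14]. We claim no novelty for that expression. What is added here is the case of quantized work, with its theta function, and bounds on the derivatives of $\varepsilon_t$ that make it possible to count extrema.

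Assume that the mean power is positive and that $t$ is large. With continuous work, $P_t$ has exactly three critical points: a maximum $\eta_-$, a minimum $\eta_{\min}$ and a second maximum $\eta_+$. They lie at

$$\eta_-=\bar\eta+O(t^{-1}),\qquad \eta_+=\frac{bt}2+O(1),$$

$$\eta_{\min}=\eta_C+\frac{4T_c^2\,(\eta_C\Sigma^0_{qq}-\Sigma^0_{wq})}{t\det\Sigma^0}+O(t^{-5/4}),\tag{14}$$

where $b>0$ is defined by $J(\eta)=J(\infty)+b/\eta+O(\eta^{-2})$. This proves bimodality for these engines.

Effusion has the same three extrema, and in addition a comb around $\eta=0$. Let $E_h,\sigma_h^2$ and $E_c,\sigma_c^2$ be the mean and variance of the energy under $k/K$ and $l/L$. Put

$$\alpha=\tfrac12\ln\frac KL,\quad \dot q_0=\sqrt{KL}\,(E_h-E_c),\quad \Gamma=\sqrt{KL}\Big[\sigma_h^2+\sigma_c^2+\tfrac12(E_h-E_c)^2\Big].\tag{15}$$

The equation $\max_x\partial_x\ln\Theta(x,v_*)=\alpha$ has a unique solution $v_*$. Set $\eta_*=\Delta\mu\sqrt{v_*/\Gamma}$ and take any $0<\delta<\eta_*<M$. For large $t$, the only critical points with $\sqrt t|\eta|\ge M$ are those in (14). The number of maxima with $\delta\le\sqrt t|\eta|\le M$ is

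$$\Big[\frac{2\dot q_0}{\Delta\mu}(\eta_*-\delta)+o(1)\Big]\sqrt t.\tag{16}$$

For plain effusion, $E_{h,c}=2T_{h,c}$ and $\sigma^2_{h,c}=2T^2_{h,c}$. The total number of maxima is therefore at least

$$[2+o(1)]\,\eta_C\sqrt{\frac{v_*\,t\sqrt{KL}}{1-\eta_C+\eta_C^2}}.\tag{17}$$

These results have several consequences. First, the fine structure near $\eta=0$, which was attributed to short times in [4,5], never goes away. It narrows as $t^{-1/2}$ and acquires more and more peaks. At stall, $K=L$, which is the case simulated in Fig. 3a of [4], typical efficiencies are themselves of order $t^{-1/2}$. By (12), the modulation then affects a nonvanishing fraction of all runs.

Second, the dip can lie below Carnot efficiency. For Gaussian fluxes, $\eta_C\Sigma^0_{qq}-\Sigma^0_{wq}$ equals $2T_c$ times the mean heat flux, so the shift in (14) is positive. For plain effusion it is

$$\eta_{\min}-\eta_C\simeq\frac{T_c^2\,[\eta_C(q_1^2+2T_0^2)-\Delta\mu\,q_1]}{tR\,T_0^2\Delta\mu^2},\qquad q_1=2T_0-\mu_h,\quad R=\int\sqrt{kl}\,dE.\tag{18}$$

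Take $T_c=T_h/4$, $\mu_h=-10T_h$ and $\mu_c=-7.3T_c$. This is an engine, since $\ln(K/L)=\ln16-2.7>0$, yet the bracket equals $-0.57\,T_h^2$.

Third, the long-time limit does not commute with taking the curvature at the dip:

$$\lim_{t\to\infty}-\frac1t\,\partial_\eta^2\ln P_t(\eta_C)=2J''(\eta_C).\tag{19}$$

The three-time extrapolation of [4], applied at long times with fixed ratios, accordingly returns twice the true curvature. The height $J_C$ needs no extrapolation, because (5) gives it from data at a single time.

Finally, we note the limits of the analysis. Only Eq. (5) is exact at all times. The constants in the error terms depend on the engine, maxima with $|\eta|<\delta/\sqrt t$ are not counted in (16), and time-dependent driving is not treated.

In conclusion, Carnot efficiency is the least likely efficiency at every time once the engine is compared with the proper equilibrium. The long-time distribution around it has a universal form. The exceptions found here come from discreteness: commensurate entropies create an atom at $\eta_C$, and quantized work creates a comb at $\eta=0$.

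---

# Supplemental Notes

Throughout, $c$ and $C$ are positive constants independent of $t$. The notation $f\asymp g$ means $cg\le f\le Cg$.

## I. The equilibrium reference

Effusion is a Poisson engine with intensity $e^{s/2}\nu$, where $\nu$ gives weight $\sqrt{kl}\,dE$ to each of $\pm(\Delta\mu,E-\mu_h)$. This follows from $\ln(k/l)=s(\Delta\mu,E-\mu_h)$. The reference process has intensity $\nu$, and $\sqrt{kl}$ is the effusion rate for the parameters (4). The ratio of the weights of a run in the two processes is

$$e^{s(X)/2-tJ_C},\qquad J_C=\int(e^{s/2}-1)\,d\nu.$$

For a Markov engine, let $r_j$ be the total rate of the transitions starting at $j$. The symmetric matrix

$$W_{jj'}=\sum_{\gamma:j\to j'}\sqrt{k_\gamma k_{\bar\gamma}}-r_j\delta_{jj'}$$

has a largest eigenvalue $-J_C$ with a positive eigenvector $f$, normalized by $\sum_jf_j^2=1$. The reference rates are $\sqrt{k_\gamma k_{\bar\gamma}}\,f_{j'}/f_j$ [11,12]. They satisfy detailed balance with respect to $f^2$, and their total at $j$ is $r_j-J_C$. By (7), the ratio of weights for a run from $j$ to $j'$ is

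$$e^{s(X)/2-tJ_C}\,\frac{f_j}{f_{j'}}\,e^{(U_j-U_{j'})/2T_c}.\tag{S1}$$

In the reference process, $X$ and $-X$ have the same law. For Poisson engines this holds because $\nu$ is even, and for closed Markov runs it follows by time reversal. Since $\eta(-X)=\eta(X)$, we may replace $e^{s/2}$ by $\cosh(s/2)$ when summing over runs of given efficiency. This proves (5). For $X\ne0$, one has $s=0$ exactly when $\eta=\eta_C$, which gives the equality case.

Let $\psi(\lambda)$ be the scaled cumulant generating function of $X$ in the reference process, and $S$ its Legendre transform. Both are even and convex and vanish at the origin. The Hessian $\Sigma^0=\psi''(0)$ is positive definite, since a current with zero asymptotic variance vanishes on every cycle. For the engine, (S1) gives

$$\varphi(\lambda)=\psi(\lambda+\nabla s/2)-J_C,\qquad I(\xi)=J_C+S(\xi)-s(\xi)/2.\tag{S2}$$

Hence $J(\eta_C)=I(0)=J_C$, and the Hessian of $I$ is even.

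To expand around $\eta_C$, let $V^0(\eta)$ be $V(\eta)$ with $\Sigma^0$ in place of $\Sigma(\eta)$. Put $\kappa=V^0/\det\Sigma^0$ and $y=(\eta_C-\eta)/2T_c$. Then

$$I(\eta\dot q,\dot q)=J_C-y\dot q+\tfrac12\kappa\dot q^2+O(\dot q^4).$$

Up to factors $1+O(y^2)$, we obtain $\dot q=y/\kappa$, $J_C-J=y^2/2\kappa$ and $V=V^0$. This yields (9) and

$$A(\eta)=\frac{\sqrt{\det\Sigma^0}}{\pi V^0(\eta)}\,[1+O(y^2)].\tag{S3}$$

## II. The dip for Markov engines

Fix the initial state $j$ and the final state $j'$, and put $Y=q/\sqrt t$. Let $N$ be the centred Gaussian density with the reference covariance of $(s,q)$ per unit time. With $\kappa=\kappa(\eta_C)$,

$$N(0,Y)=\frac{T_c\,e^{-\kappa Y^2/2}}{2\pi\sqrt{\det\Sigma^0}}.$$

In the incommensurate case, let $\Omega$ be Lebesgue measure. In the commensurate case, take $j'=j$ and let $\Omega$ give weight $a$ to each point of $a\mathbb Z$. We first show, by the usual spectral method for local limit theorems, that

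$$\sqrt t\;\mathrm{Prob}_0(ds,dY,j')\ \longrightarrow\ f_{j'}^2\,\Omega(ds)\,N(0,Y)\,dY\tag{S4}$$

when tested against continuous functions of compact support.

For fixed real $z$, the average $\langle e^{i\zeta s+zY};j'\rangle_0$ is the $(j,j')$ element of $e^{tG}$. Here $G$ is the reference generator with each jump term multiplied by $e^{i\zeta s(X_\gamma)+zq_\gamma/\sqrt t}$.

For small $|\zeta|$, the leading eigenvalue of $G$ is simple and is the analytic continuation of $\psi$. The matrix element is therefore bounded by $Ce^{-ct\zeta^2}$. At $\zeta=\zeta'/\sqrt t$, it converges to $f_{j'}^2$ times the corresponding transform of $N$.

On compact sets of $\zeta\ne0$, with $|\zeta|\le\pi/a$ in the commensurate case, the element is exponentially small. To see this, set $z=0$ and suppose that an eigenvalue has nonnegative real part. At a component of maximal modulus of its eigenvector $g$, the triangle inequality must be saturated. The eigenvalue is then zero, and by connectedness $g_j=e^{i\zeta s(X_\gamma)}g_{j'}$ on every transition $\gamma:j\to j'$. Thus $e^{i\zeta s}=1$ on all cycles, which is excluded. By continuity, the gap persists for small $z/\sqrt t$.

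In the incommensurate case, let $H$ be integrable with compactly supported Fourier transform. Fourier inversion shows that $\sqrt t\,\langle H(s-s_0)e^{zY};j'\rangle_0$ is bounded uniformly in $s_0$ and in large $t$. By dominated convergence, it tends to

$$f_{j'}^2\int H\,ds\int e^{zY}N(0,Y)\,dY.$$

Convergence of positive measures on such $H$ implies convergence on continuous $H$ of compact support [15]. The continuity theorem for moment generating functions, applied in $z$, then gives (S4). In the commensurate case, inversion over $|\zeta|\le\pi/a$ gives the same bound and limit for each lattice point.

Now $\sqrt t(\eta-\eta_C)=-T_cs/Y$. If this lies in $B$, then $|s|\le z|Y|$ for a fixed $z$, so that

$$e^{s/2}\le e^{-|s|/2}e^{-|Y|}e^{(z+1)|Y|}.$$

By the uniform bound above, the contribution of large $|s|$ or $|Y|$ is small uniformly in $t$. The discontinuities of the indicator have zero limiting measure. Combining (S1) and (S4), the limit in (10) equals

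$$C_0\int\Omega(ds)\,dY\,N(0,Y)\,e^{s/2}\,\mathbf 1_B\Big(-\frac{T_cs}Y\Big),\qquad C_0=\sum_{j,j'}p_jf_jf_{j'}e^{(U_j-U_{j'})/2T_c}.\tag{S5}$$

Here $p_j$ is the initial distribution, and only $j'=j$ is kept for closed runs.

For Lebesgue measure, substitute $s=-uY/T_c$ and use

$$\int|Y|e^{-\kappa Y^2/2-uY/2T_c}\,dY=\frac2\kappa\,\Phi\Big(\frac{u^2}{8T_c^2\kappa}\Big).$$

This gives (10). On the lattice, the term $s=0$ gives the stated atom. The other terms give the density

$$C_0\frac{a^2T_c}{u^2}\sum_{n\ne0}|n|\,e^{na/2}N(0,naT_c/u),$$

which vanishes faster than any power as $u\to0$.

## III. The joint density of work and heat

We now treat Poisson engines, and for effusion we choose units with $\Delta\mu=1$. Let

$$m(\lambda)=\int e^{\lambda\cdot X+s/2}d\nu,\qquad\text{so that}\quad\varphi(\lambda)=m(\lambda)-m(0).$$

The regularity condition is that the set where $m$ is finite is open and contains $0$, and that uniformly on its compact subsets

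$$|m(\lambda+i\zeta)|\le\frac C{1+|\zeta|},\qquad\zeta\in\mathcal K.\tag{S6}$$

Here $\mathcal K=\mathbb R^2$ for continuous work and $\mathcal K=[-\pi,\pi]\times\mathbb R$ for effusion. For effusion, the domain of $m$ is the plane or the strip $-1/T_c<\lambda_q<1/T_h$, and (S6) follows by an integration by parts.

The function $\varphi(\lambda)-\lambda\cdot\xi$ diverges at the boundary of the domain, by Fatou's lemma. It also diverges at infinity, since $\psi(\lambda)\ge\lambda\cdot\Sigma^0\lambda/2$. Hence $I$ is finite and analytic on the whole plane, with positive definite Hessian, and it tends to infinity with $|\xi|$.

Let $p_t$ be the density of $X$ on runs with at least seven events. For effusion it is discrete in $w$, and derivatives refer to $q$ only. With $e_7(z)=\sum_{n\ge7}z^n/n!$, Fourier inversion gives

$$e^{\lambda\cdot X-t\varphi(\lambda)}p_t(X)=\int_{\mathcal K}\frac{d^2\zeta}{4\pi^2}\,e^{-i\zeta\cdot X-tm(\lambda)}\,e_7\big(tm(\lambda+i\zeta)\big).\tag{S7}$$

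For $\zeta\in\mathcal K\setminus\{0\}$ one has $\mathrm{Re}\,m(\lambda+i\zeta)<m(\lambda)$. Equality would persist for all multiples of $\zeta$, contradicting the decay of $m$. The only exception to this argument is effusion with $\zeta_q=0$, where the real part is $m(\lambda)\cos\zeta_w$. By compactness and (S6), the gap is uniform for $|\zeta|\ge\zeta_0$.

Taylor's formula gives $|e_7(z)|\le|z|^7\max(1,e^{\mathrm{Re}\,z})$. The region $|\zeta|\ge\zeta_0$ therefore contributes $O(e^{-ct})$ to (S7), even with an extra factor $|\zeta|^4$. For $|\zeta|\le\zeta_0$ we may replace $e_7$ by the exponential at a cost $O(e^{-ct})$, and the integrand is then bounded by $e^{-ct\zeta^2}$. Thus the derivatives of (S7) of order $j\le4$ are $O(t^{-1-j/2})$, uniformly in $X$.

Next take $X=t\xi$ and $\lambda=\nabla I(\xi)$, and expand the exponent in $\zeta$. The linear term cancels, and the first-order contribution of the cubic term is odd. Uniformly for bounded $\xi$, this gives

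$$p_t(t\xi)=\frac{D(\xi)}{2\pi t}\,e^{-tI(\xi)}\,[1+O(1/t)],\qquad D=\sqrt{\det I''}.\tag{S8}$$

Write $\eta=\tan\theta$, $\mathbf e=(\sin\theta,\cos\theta)$ and $g(\rho)=I(\rho\mathbf e)$. Let $\rho_\theta$ minimize $g$, and put $\lambda_\theta=\nabla I(\rho_\theta\mathbf e)$. These depend smoothly on $\theta$, including at $\eta=\infty$, and

$$\lambda_\theta\cdot\mathbf e=0,\qquad\varphi(\lambda_\theta)=-J,\qquad J'(\theta)=\rho_\theta\,\lambda_\theta\cdot\mathbf e'.\tag{S9}$$

Define $\tilde p_\theta=e^{\lambda_\theta\cdot X+tJ}p_t$. Apply the derivative bound to (S7) with $\lambda=\lambda_\theta+\mathbf u/\sqrt t$, where $\mathbf u$ is a unit vector, and note that

$$t[\varphi(\lambda)-\varphi(\lambda_\theta)]=\sqrt t\,\rho_\theta\,\mathbf u\cdot\mathbf e+O(1).$$

Choosing $\mathbf u$ along $X-t\rho_\theta\mathbf e$ gives, for all $X$ and $\theta$,

$$|\partial^j\tilde p_\theta(X)|\le Ct^{-1-j/2}e^{-d},\qquad d=\frac{|X-t\rho_\theta\mathbf e|}{\sqrt t},\quad j\le4.\tag{S10}$$

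## IV. $P_t(\eta)$ at long times

The density of $\theta$ is $F=P_t/\cos^2\theta$. For continuous work and for effusion, respectively,

$$F=\int|r|\,p_t(r\mathbf e)\,dr,\qquad F=\sum_n\frac{|n|}{\sin^2\theta}\,p_t(n,n\cot\theta).\tag{S11}$$

Put $\omega=1$ in the first case and $\omega=|\sin\theta|$ in the second, and assume $\omega\ge\delta/\sqrt t$. In the variable $\rho=r/t$, the second expression is a Riemann sum for the first, with mesh $\Delta=1/(t\omega)$.

Let $\chi$ be a smooth even cutoff that equals 1 for $|\rho|\le1+\max|\rho_\theta|$. By (S10), inserting it changes $e^{tJ}F$ by $O(e^{-c\sqrt t})$. By (S8), $e^{tJ}F$ is then, up to a factor $1+O(1/t)$, the integral or Riemann sum of $|\rho|Q(\rho)$, where

$$Q(\rho)=\frac t{2\pi}\,\chi(\rho)D(\rho\mathbf e)\,e^{-t[g(\rho)-J]}.$$

For the integral we use Bleistein's change of variable [16]:

$$h=\mathrm{sgn}(\rho_\theta)\sqrt{J_C-J},\qquad z=h+\mathrm{sgn}(\rho-\rho_\theta)\sqrt{g(\rho)-J}.$$

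The map $\rho\mapsto z$ is a smooth diffeomorphism that fixes $0$. Since $g'(0)=-s(\mathbf e)/2$, both $\rho_\theta$ and $h$ have a simple zero at the Carnot angle $\theta_C$, and no other zero modulo $\pi$. With the smooth function $G(z)=\chi D\,(\rho/z)\,d\rho/dz$,

$$\int|\rho|Q\,d\rho=\frac t{2\pi}\int|z|\,G(z)\,e^{-t(z-h)^2}dz.$$

Expand $G$ around $z=h$, and put $\Psi=e^{-th^2}\Phi(th^2)\asymp1+\sqrt t|h|$. The moments $t\int|z|(z-h)^je^{-t(z-h)^2}dz$ for $j=0,1,2$ are

$$\Psi,\qquad\tfrac12\sqrt{\pi/t}\;\mathrm{erf}(\sqrt t\,h),\qquad O(\Psi/t).$$

At $\theta_C$, the functions $g$ and $D$ are even by (S2), and hence so is $G$. It follows that $G'(h)=O(|h|)$ for all $\theta$. The term $j=1$ is therefore $O(|h|/\sqrt t)=O(\Psi/t)$, and

$$\int|\rho|Q\,d\rho=\mathcal A\,\Psi\,[1+O(1/t)],\qquad\mathcal A=\frac{G(h)}{2\pi}=\frac{\rho_\theta D}{\pi h\sqrt{2g''}}.\tag{S12}$$

Here $D$ and $g''$ are taken at $\rho_\theta$, and $\mathcal A$ is smooth and positive. From $\rho_\theta=\dot q/\cos\theta$ and $g''=D^2V\cos^2\theta$ we get $\mathcal A\cos^2\theta=A$. This proves (12) for continuous work.

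For effusion, note that $|Q^{(j)}|\le Ct^{1+j/2}e^{-ct(\rho-\rho_\theta)^2}$, and that the kink of $|\rho|$ lies on a mesh point. By the trapezoidal rule, the sum and the integral differ by at most

$$C\Delta^2\int\big(|Q'|+|\rho Q''|\big)\,d\rho\le C\Delta^2t\,\Psi=\frac{C\Psi}{t\omega^2}.$$

Poisson summation gives

$$\Theta(x,v)=1+2\sum_{n\ge1}e^{-2\pi^2n^2v}\cos2\pi nx,\tag{S13}$$

with $v\asymp t\omega^2$. For $\omega\ge\delta$, the function $\Theta$ is thus exponentially close to 1, and (12) holds with error $O(1/t)$.

For small $\omega\ge\delta/\sqrt t$, the minimizer $\rho_\theta$ stays away from zero. With $\rho=\rho_\theta+u/\sqrt t$,

$$|\rho|Q=\frac{t|\rho_\theta|D}{2\pi}\Big[e^{-g''u^2/2}+O\big(t^{-1/2}e^{-cu^2}\big)\Big].$$

The mesh in $u$ is at most $1/\delta$. The Riemann sum of the Gaussian is $\sqrt{2\pi/tg''}\,\Theta(x,v)$, with $x=t\rho_\theta\sin\theta$ and $v=t\omega^2/g''$, in agreement with (13). Since $v\ge c\delta^2$, the factor $\Theta$ is bounded below. The relative error is therefore $O(t^{-1/2})$, which completes the proof of (12).

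For effusion the jump densities are bounded, so the omitted runs add at most $Ct^6\omega^{-2}e^{-t(K+L)}$ to $F$. This is negligible, because $K+L>J_C$ and $F\ge ce^{-tJ_C}$.

## V. Derivatives of the error

Put $\ell=\omega/\sqrt t$. We claim that

$$|\partial_\theta^j(e^{tJ}F)|\le C\ell^{-j}\Psi,\qquad j\le4.\tag{S14}$$

Differentiate (S11) at $\theta_0$ with $r$ or $n$ held fixed. The $j$-th derivatives of the point $X(\theta)$ and of the weight are bounded by $C\omega^{-j}$ times their own size. Moreover $|X|\le Ct(1+d)$. Write

$$e^{tJ(\theta)}p_t(X(\theta))=e^{\mathcal H}\,\tilde p_{\theta_0}(X(\theta)),\qquad\mathcal H=t[J(\theta)-J(\theta_0)]-\lambda_{\theta_0}\cdot X(\theta).$$

At $\theta_0$, with $X=r\mathbf e$, Eq. (S9) gives $\mathcal H=0$ and

$$\mathcal H'=(t\rho_{\theta_0}-r)\,\lambda_{\theta_0}\cdot\mathbf e'=O(\sqrt t\,d).$$

For $j\ge2$ we have $\mathcal H^{(j)}=O(t(1+d)\omega^{-j})$. Thus both $\mathcal H^{(j)}$ and $X^{(j)}/\sqrt t$ are $O((1+d)\ell^{-j})$ for all $j\ge1$.

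By (S10) and the chain rule, the $j$-th derivative of each term in $e^{tJ}F$ is at most its weight times $C\ell^{-j}t^{-1}(1+d)^je^{-d}$. Integrating over $r$, or summing with mesh $1/\omega\le\sqrt t/\delta$, gives $C\ell^{-j}(1+\sqrt t|\rho_{\theta_0}|)$. This is (S14).

The approximation $\mathcal A\Psi\Theta$ obeys the same bound. Indeed, $\Psi$ has bounded derivatives as a function of $\sqrt t\,h$. By (S13), $\partial_\theta^j\Theta=O(t^je^{-2\pi^2v})=O(\ell^{-j})$ for $j\geq 1$, since $t\ell\asymp\sqrt v$. Taking the quotient, we obtain $\ell^4|\varepsilon_t^{(4)}|\le C$.

On an interval of length $\ell$, the Landau–Kolmogorov inequality for sup norms reads

$$\ell^j\|\varepsilon^{(j)}\|\le C\|\varepsilon\|^{1-j/4}\big(\|\varepsilon\|+\ell^4\|\varepsilon^{(4)}\|\big)^{j/4}.$$

Together with the bounds of Sec. IV, it gives

$$\varepsilon_t'=O(t^{-1/4}),\qquad\varepsilon_t''=O(t^{1/2})\qquad\text{for }\omega\ge\delta,\tag{S15}$$

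$$\varepsilon_t^{(j)}=o(t^j),\qquad j\le3,\qquad\text{for }\omega\ge\delta/\sqrt t.\tag{S16}$$

## VI. The three main extrema

Positive power implies $0<\bar\eta<\eta_C$. By (S9), $J'(\theta)$ vanishes only if $\rho_\theta=0$ or $\lambda_\theta=0$, that is, at $\theta_C$ or at $\bar\theta=\arctan\bar\eta$. Both zeros are simple, by (9) and by the positivity of $I''$. Hence $J$ decreases on $(\theta_C,\bar\theta+\pi)$, and $b=-J'(\pi/2)>0$.

Let $Z=\Phi'/\Phi$. This function is positive, with $Z(0)=2$. At infinity, $Z(y)=1+O(1/y)$ and $Z'(y)=O(y^{-2})$. For $\omega\ge\delta$, Eqs. (12) and (S15) give

$$\partial_\theta\ln P_t=-tJ'Z(th^2)-2\tan\theta+(\ln\mathcal A)'+O(t^{-1/4}),\tag{S17}$$

$$\partial^2_\theta\ln P_t=-tJ''Z(th^2)+t^2J'^2Z'(th^2)-\frac2{\cos^2\theta}+O(t^{1/2}).\tag{S18}$$

Near $\theta=\pi/2$, a zero of (S17) requires $\tan\theta\asymp t$. Elsewhere it requires $J'=O(1/t)$, so that $\theta$ is within $O(1/t)$ of $\bar\theta$ or $\theta_C$. If the constants defining these three ranges are large enough, (S17) changes sign across each of them.

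On each range (S18) has a fixed sign. Its dominant term is $-tJ''<0$ near $\bar\theta$, is $-2tJ''>0$ near $\theta_C$, and is $-2/\cos^2\theta$, of order $-t^2$, near $\pi/2$. Each range therefore contains exactly one critical point, of the stated type.

Near $\pi/2$, Eq. (S17) reads $bt-2\eta+O(1)=0$, which gives $\eta_+$. Near $\eta_C$, it reads in the variable $\eta$

$$-2tJ''(\eta_C)(\eta-\eta_C)+(\ln A)'(\eta_C)+O(t^{-1/4})=0.$$

By (S3), $(\ln A)'(\eta_C)=-2(\eta_C\Sigma^0_{qq}-\Sigma^0_{wq})/V(\eta_C)$. Inserting (9) gives $\eta_{\min}$. For plain effusion,

$$\Sigma^0_{ww}=2R\Delta\mu^2,\qquad\Sigma^0_{wq}=2R\Delta\mu\,q_1,\qquad\Sigma^0_{qq}=2R(q_1^2+2T_0^2),$$

which yields (18).

Equation (19) follows from (S17) and (S18) at $\theta_C$. The extrapolation of [4] has the form $-\sum_{i=1}^3c_i\ln P_{t_i}$, with $\sum_i c_it_i=1$, and $c_i=O(1/t)$ at fixed ratios of the $t_i$. Its curvature at $\eta_C$ thus also tends to $2J''(\eta_C)$.

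## VII. Counting the peaks near $\eta=0$

At $\eta=0$, the optimal tilt has $\lambda_q=0$ and zero particle flux, so $\lambda_w\Delta\mu=-\alpha$. The tilted rates are $ke^{-\alpha}$ and $le^{\alpha}$, each with total $\sqrt{KL}$. Their first two moments give $\dot q(0)=\dot q_0$ and $\det\Sigma/V=\Gamma$. Here $\dot q_0>0$ because $k/l$ increases with $E$. With $\dot n=\eta\dot q/\Delta\mu$, and primes now denoting derivatives in $\eta$,

$$\dot n'(0)=\dot q_0/\Delta\mu,\qquad J'(0)=-\alpha\,\dot n'(0).$$

Fix a small $\delta_0<\bar\eta$, so that $-J'\ge c$ on $|\eta|\le\delta_0$. For $\delta/\sqrt t\le|\eta|\le\delta_0$, Eqs. (12), (S13) and (S16) give

$$t^{-1}\partial_\eta\ln P_t=-J'+\dot n'\,\partial_x\ln\Theta+o(1),$$

$$t^{-j}\partial^j_\eta\ln P_t=(\dot n')^j\,\partial_x^j\ln\Theta+o(1),\qquad j=2,3.$$

Derivatives through $v$ are absorbed in the errors, because $v'=O(\sqrt{tv})$, while $v''$ and $v'''$ are $O(t)$.

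When $\sqrt t|\eta|$ exceeds a large constant, $\partial_x\ln\Theta$ is small and there is no critical point. For bounded $\sqrt t|\eta|$ we use $x$ as the variable. Then

$$\frac{d\ln P_t}{dx}=\alpha+\partial_x\ln\Theta(x,v)+o(1),\qquad v=\frac{t\eta^2\Gamma}{\Delta\mu^2}+o(1),\tag{S19}$$

and the first relation may be differentiated twice. On each unit interval of $x$, the value of $v$ may be frozen.

Two classical identities [17] describe the right-hand side. First, $\partial_x^2\ln\Theta$ is a constant plus a positive multiple of the squared Jacobi function $\mathrm{dn}^2$, scaled to period 1. Its derivative vanishes only at its maximum and minimum, where $x\in\mathbb Z/2$. Its values there are nonzero, because its mean is zero. Hence $\partial_x^2\ln\Theta$ and $\partial_x^3\ln\Theta$ have no common zero. The odd function $\partial_x\ln\Theta$ has exactly two critical points per period, with values $\pm\Lambda(v)$.

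Second, the Jacobi triple product gives

$$\partial_x\ln\Theta=-2\pi\sum_{n\ge1}\frac{\sin2\pi x}{\cosh[2\pi^2(2n-1)v]+\cos2\pi x}.$$

So $\Lambda$ decreases strictly and tends to $0$ as $v\to\infty$. It diverges as $v\to0$, since $\Theta(0,v)/\Theta(\tfrac12,v)\to\infty$. Thus $\Lambda(v_*)=\alpha$ has a unique solution.

Now fix a small $\delta'>0$ and consider the intervals $n\le x\le n+1$. At their ends, (S19) equals $\alpha+o(1)>0$.

- If $v\ge v_*+\delta'$, then (S19) has no zero in the interval.
- If $v\le v_*-\delta'$, its leading part has exactly two simple zeros. Both persist under the perturbation, and exactly one is a maximum of $P_t$.
- The remaining intervals number $O(\delta'\sqrt t)$. Each contains a bounded number of zeros, by Rolle's theorem and the absence of a common zero of the next two derivatives.

These statements are uniform, since $v$ ranges over a compact subset of $(0,\infty)$. The condition $v=v_*$ corresponds to $\sqrt t|\eta|=\eta_*+o(1)$. The range $\delta\le\sqrt t|\eta|\le\eta_*$ contains $2\dot q_0(\eta_*-\delta)\sqrt t/\Delta\mu+O(1)$ unit intervals of $x$. Letting $\delta'\to0$ proves (16). Together with Sec. VI, it also shows that there are no further critical points with $\sqrt t|\eta|\ge M$. Letting $\delta\to0$ gives (17).
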